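\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs of the Tight Bounds for\\
Planar Strongly Connected Steiner Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Strongly Connected Steiner Subgraph} (SCSS) problem, we are given
a directed graph with $n$ vertices, $k$ of which are terminals, and we look for a
cheapest subgraph in which all terminals reach each other. Chitnis, Feldmann,
Hajiaghayi and Marx [SICOMP '20] proved two main theorems about this problem on
planar graphs. We give short proofs of both.
\begin{itemize}
\item Vertex-weighted SCSS can be solved in $2^{O(k)}\cdot n^{O(\sqrt k)}$ time on
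planar graphs, and on graphs excluding any fixed minor.
\item Unweighted planar SCSS is W[1]-hard, and an $f(k)\cdot n^{o(\sqrt k)}$
algorithm for it would give an $f'(q)\cdot n^{o(q)}$ algorithm for
$q$-\textsc{Clique}.
\end{itemize}
The larger simplification is in the hardness proof. Its most difficult part, the
construction of a connector gadget, can be dropped: identifying two adjacent sides
of a main gadget into one vertex already gives a connector. The only remaining
gadget is a plain grid, analyzed by a single identity. For the algorithm, we bound
the treewidth of a solution by adding one terminal at a time, and then run a
dynamic program that has only one rule.
\end{abstract}

\section{Introduction}

The \textsc{Steiner Tree} problem asks for a cheapest way to connect a set of
terminals in an undirected graph. One of its directed analogues is
\textsc{Strongly Connected Steiner Subgraph} (SCSS). The input is a directed graph
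$G$ on $n$ vertices and a set $T\subseteq V(G)$ of $k$ terminals. In the
\emph{vertex-weighted} version, the vertices have nonnegative weights $w$, and a
solution is a set $A\supseteq T$ of vertices such that every terminal reaches every
other in $G[A]$. In the \emph{edge-weighted} version, the edges have weights, and a
solution is a set of edges providing these paths. In both cases the total weight is
to be minimized. In the \emph{unweighted} versions all weights are $1$. Paths and
walks are always directed, whereas planarity, minors and treewidth refer to the
underlying undirected graph.

\subsection{Previous work}

\textsc{Steiner Tree} is fixed-parameter tractable in the number of
terminals~\cite{DW}. For SCSS, Feldman and Ruhl~\cite{FR} gave an $n^{O(k)}$
algorithm, and Guo, Niedermeier and Such\'y~\cite{GNS} proved W[1]-hardness. The
planar case was settled by Chitnis, Feldmann, Hajiaghayi and Marx~\cite{CFHM},
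following a conference version~\cite{CHM} with a slightly slower algorithm.

The algorithm of~\cite{CFHM} views a minimal solution as the union of an
in-arborescence and an out-arborescence. A study of their intersection yields $9k$
vertices whose removal leaves treewidth at most $2$, and hence a planar solution has
treewidth $O(\sqrt k)$. The optimum is then found by moving the weights to the edges
and calling an algorithm of Feldmann and Marx~\cite{FM} for the more general
\textsc{Directed Steiner Network} problem.

The hardness proof of~\cite{CFHM} starts from \textsc{Grid Tiling} and uses two
unrelated gadgets. A \emph{main gadget} lets two values cross and tests a relation
between them. A \emph{connector gadget} passes a value on, and contains terminals
that force the solution to visit it. Both have shortcut edges and several scales of
weights, which are analyzed one scale after another~\cite[Sections~4 and~5]{CFHM}.
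The connector is the harder of the two, since it depends on how two opposite paths
between its terminals share edges.

\subsection{Our results and techniques}

We reprove the two main results of Chitnis et al.~\cite[Theorems~1.1 and~1.2]{CFHM}.

\begin{theorem}\label{thm:algo}
Vertex-weighted SCSS can be solved in $2^{O(k)}\cdot n^{O(\sqrt k)}$ time on planar
graphs, and more generally on $H$-minor-free graphs for every fixed graph $H$.
\end{theorem}

Instead of analyzing a finished solution, we grow one, much as in an ear
decomposition. Once the part already built is contracted, attaching the next
terminal is a problem about just two paths. We also give the dynamic program in
full. It follows the idea of Feldmann and Marx~\cite{FM} of keeping one partial
solution for each behavior on a small boundary. It can be short because we can afford
to record the whole reachability relation: there are only $2^{O(k)}$ relations on
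$O(\sqrt k)$ vertices.

\begin{theorem}\label{thm:hard}
There is a polynomial-time reduction from $q$-\textsc{Clique} to edge-unweighted SCSS
on planar graphs with $k=2q(q-1)$ terminals. Consequently, the latter problem is
W[1]-hard parameterized by $k$. If it can be solved in $f(k)\cdot n^{o(\sqrt k)}$ time
for a computable $f$, then $q$-\textsc{Clique} can be solved in $f'(q)\cdot n^{o(q)}$
time for a computable $f'$, and the Exponential Time Hypothesis (ETH) fails.
\end{theorem}

From~\cite{CFHM} we keep the plan of alternating main gadgets and connectors under a
tight budget. We also keep the layout of their main gadget: a grid with rows indexed
by pairs, expensive bridges in the middle, and opposite prices at the two ends of the
rows. Three things are different.
\begin{itemize}
\item \emph{The connector needs no construction or analysis of its own.} Take the
main gadget for the equality relation, and identify its left and bottom sides into a
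single terminal. The path out of this terminal crosses the gadget from left to right,
and the path into it crosses from top to bottom. This is exactly the situation that
the main gadget is built to handle.
\item \emph{The main gadget needs no shortcuts and no hierarchy of weights.} We
reweight the edges by a vertex potential, a familiar device from shortest
paths~\cite{J}. A single path does not notice the potential, but two paths that merge
or split at a vertex do. The analysis then reduces to the identity~\eqref{eq:main}.
\item \emph{The gadgets are placed on $q$ pairwise crossing circles.} This gives a
reduction directly from \textsc{Clique}, with no border cases and no edges of weight
zero.
\end{itemize}
Apart from textbook facts on treewidth, we use only the linear grid-minor theorem and
the hardness of \textsc{Clique}. The original proofs rely on both as well.

\medskip\noindent\textbf{Remark:}
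The lower bound of~\cite{CFHM} is stated under ETH, refutations of which were
announced in October 2026 (see~\cite{MIT}). We have therefore made the unconditional
reduction part of Theorem~\ref{thm:hard}. Our proofs make no use of these
refutations.

\subsection{Further related work}

Galby, Kisfaludi-Bak, Marx and Sharma~\cite{GKMS} classify the demand patterns of
planar \textsc{Directed Steiner Network}. They quote the lower bound for SCSS
from~\cite{CFHM}, and adapt its gadgets to other patterns. Chitnis and
Feldmann~\cite{CF} give a different reduction for the variant in which the solution,
but not the input, is planar. This does not imply Theorem~\ref{thm:hard}. Jabal Ameli,
Koana, Nederlof and Wang~\cite{JKNW} study SCSS parameterized by the treewidth of the
input graph.

\section{Algorithm for SCSS on planar graphs}

This section proves Theorem~\ref{thm:algo}. The standard facts on treewidth that we
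use are collected in Appendix~\ref{app:tw}. The following lemma takes the place
of~\cite[Lemma~2.1]{CFHM}.

\begin{lemma}\label{lem:W}
Let $G'$ be a strongly connected graph containing a set $T$ of $k\ge1$ terminals. Then
$G'$ has a strongly connected subgraph $M$ containing $T$, and there is a set $W$ of at
most $2k$ vertices such that $M-W$ has treewidth at most $3$.
\end{lemma}

Its proof is in Section~\ref{sec:W}. From here we get a treewidth bound in the same way
as in~\cite[Lemma~2.2]{CFHM}.

\begin{lemma}\label{lem:tw}
Let $H$ be fixed. If the graph $M$ of Lemma~\ref{lem:W} is $H$-minor-free, then its
treewidth is $O(\sqrt k)$.
\end{lemma}
\begin{proof}
The linear grid-minor theorem (\cite{RST} for planar graphs, \cite{DH} in general)
gives a constant $c_H$ such that every $H$-minor-free graph of treewidth at least
$c_H\gamma$ has a $\gamma\times\gamma$ grid minor. Let
$\gamma=4(\lfloor\sqrt{2k}\rfloor+1)$. A $\gamma\times\gamma$ grid minor of $M$ would
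contain more than $2k$ vertex-disjoint $4\times4$ grid minors. One of them would avoid
$W$, so $M-W$ would have treewidth at least $4$. Thus $M$ has treewidth less than
$c_H\gamma$.
\end{proof}

The last ingredient is proved in Section~\ref{sec:dp}.

\begin{lemma}\label{lem:dp}
There is an algorithm that takes a vertex-weighted instance $(G,T)$ and an integer
$\omega$, runs in $2^{O(k+\omega^2)}\cdot n^{O(\omega)}$ time, and has the following
property. If $M$ is a strongly connected subgraph of $G$ that contains $T$ and has
treewidth less than $\omega$, then the algorithm returns a solution of weight at most
$w(V(M))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $A$ be an optimum solution, and apply Lemma~\ref{lem:W} to the strong component of
$G[A]$ that contains $T$. The resulting graph $M$ has weight at most $w(A)$, and
treewidth $O(\sqrt k)$ by Lemma~\ref{lem:tw}. Now use Lemma~\ref{lem:dp} with
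$\omega=O(\sqrt k)$.
\end{proof}

Only $M$ had to exclude $H$ here. So, as in~\cite{CFHM}, on an arbitrary input graph the
algorithm finds a solution that is at least as cheap as every $H$-minor-free solution.

\subsection{Proof of Lemma~\ref{lem:W}}\label{sec:W}

We begin with two terminals. The ladder-like shape of this case is well known
(see~\cite{FR,EKPS} and~\cite[Claim~2.5]{CFHM}), and a crude version is enough for us.

\begin{claim}\label{clm:two}
If $s\ne t$ are vertices of a strongly connected multigraph, then there are an
$s\leadsto t$ path $P$ and a $t\leadsto s$ path $Q$ such that $P\cup Q$ has treewidth at
most $3$.
\end{claim}
\begin{proof}
Take any $s\leadsto t$ path $P=p_0p_1\dots p_d$, and choose $Q$ with as few edges outside
$P$ as possible. Cut $Q$ at all its vertices on $P$. Each segment is either an edge of
$P$ or a \emph{jump}: a $p_a\leadsto p_b$ path with no edge and no inner vertex on $P$.
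Every jump has $b<a$, since otherwise we could replace it by a subpath of $P$ and shorten
the resulting walk to a better path $Q$.

Say that this jump \emph{spans} $j$ if $b\le j<a$. Between two jumps that span $j$, the
path $Q$ must get from $\{p_0,\dots,p_j\}$ back to $\{p_{j+1},\dots,p_d\}$. It can do so
only along the edge $(p_j,p_{j+1})$, and hence only once. So at most two jumps span $j$.

Now regard every jump as a single edge. For $0\le j<d$, let the $j$th bag consist of
$p_j$, $p_{j+1}$, and the heads of the jumps that span $j$. A jump from $p_a$ to $p_b$
puts $p_b$ into bags $b,\dots,a-1$, the last of which contains $p_a$. So this is a path
decomposition of width at most $3$, and subdividing the jumps again keeps the treewidth
at most $3$.
\end{proof}

To prove Lemma~\ref{lem:W}, start with $M$ a single terminal and $W=\emptyset$. Suppose
that some terminal $t$ is not yet in $M$. Contract $V(M)$ to a vertex $s$ in $G'$, keeping
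parallel edges, and take the paths $P$ and $Q$ of Claim~\ref{clm:two}. In $G'$ they become
an $a\leadsto t$ path and a $t\leadsto b$ path, which meet $M$ only in $a$ and in $b$,
respectively. Add both paths to $M$, and add $a$ and $b$ to $W$.

The new graph $M$ is strongly connected. The new graph $M-W$ is the disjoint union of
$(P\cup Q)-s$ and a subgraph of the old $M-W$, so its treewidth is at most $3$. After fewer
than $k$ such steps, $M$ contains $T$. \qed

\subsection{Proof of Lemma~\ref{lem:dp}}\label{sec:dp}

A \emph{piece} is a pair $(A,X)$ with $X\subseteq A\subseteq V(G)$ and $1\le|X|\le\omega$,
such that every vertex of $G[A]$ reaches $X$ and is reached from $X$ within $G[A]$. Its
weight is $w(A)$. Its \emph{type} consists of $X$, the set $A\cap T$, and the reachability
relation of $G[A]$ restricted to $X$. There are at most $N=2^{k+\omega^2}n^\omega$ types.

\paragraph{The algorithm.}
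We keep a table, initially empty, that holds the lightest piece found so far of each type.
It is updated in $2n$ rounds by one rule:
\begin{quote}
For every set $X$ of at most $\omega$ vertices, and every choice of zero, one or two pieces
$(A_i,X_i)$ held at the start of the round, offer $(X\cup\bigcup_iA_i,\,X)$ to the table if
it is a piece.
\end{quote}
At the end, we return the lightest $A$ among the stored pieces $(A,X)$ with $|X|=1$ and
$T\subseteq A$. For such a piece $G[A]$ is strongly connected, so $A$ is a solution. The
running time is $N^3\cdot n^{O(1)}$.

\paragraph{Correctness.}
Fix a rooted tree decomposition of $M$ with at most $2n$ nodes, at most two children per
node, nonempty bags $X_s$ of size at most $\omega$, and a root bag of size $1$. Let $V_s$ be
the union of the bags in the subtree of $s$. Let leaves have height $1$. We show by induction
that if $s$ has height $h$, then from the end of round $h$ on, the table holds a piece
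$(A,X_s)$ such that
\begin{enumerate}
\item[(a)] $T\cap V_s\subseteq A$,
\item[(b)] $w(A)\le w(V_s)$, and
\item[(c)] for $u,v\in X_s$, if $u$ reaches $v$ in $M[V_s]$, then $u$ reaches $v$ in $G[A]$.
\end{enumerate}
At the root, this proves the lemma. The three properties survive replacement by a piece of
the same type and no greater weight, so it suffices that such a piece is offered in round $h$.

Take the pieces $(A_i,X_i)$ given by induction for the children $i$ of $s$, if there are any.
Put $A=X_s\cup\bigcup_iA_i$ and $Z=X_s\cup\bigcup_iX_i$. Property~(a) is immediate. For~(b),
we have $V_i\cap X_s\subseteq X_i\subseteq A_i$, and so
$w(A_i\setminus X_s)\le w(V_i\setminus X_s)$. The sets $V_i\setminus X_s$ are disjoint, whence
\[
w(A)\le w(X_s)+\sum_i w(V_i\setminus X_s)=w(V_s).
\]

We prove~(c) for all $u,v\in Z$. Cut a $u\leadsto v$ path of $M[V_s]$ at all its vertices in
$Z$. A segment without inner vertices is an edge of $G[A]$. Any other segment has an inner
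vertex in some $V_i\setminus X_i$. Since $X_i$ separates this set from the rest of $M$, the
segment lies in $M[V_i]$ and has both ends in $X_i$. By induction it can be replaced by a
path in $G[A_i]$.

It remains to see that $(A,X_s)$ is a piece. As $M$ is strongly connected, each $v\in Z$ has
a path to $X_s$ in $M$, and a shortest one stays in $V_s$. By the previous paragraph, $v$
reaches $X_s$ in $G[A]$. Every vertex of $A_i$ reaches $X_i\subseteq Z$ in $G[A_i]$, and so it
reaches $X_s$ too. Reachability from $X_s$ is symmetric. \qed

\section{W[1]-hardness for SCSS in planar graphs}

We prove Theorem~\ref{thm:hard} by a reduction from the following problem.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
$q$-\textsc{Clique}\\
\emph{Input}: A simple undirected graph $\Gamma$ on the vertex set $[n]$, and an integer $q$.\\
\emph{Question}: Does $\Gamma$ have $q$ pairwise adjacent vertices?
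\end{minipage}}
\end{center}

It is W[1]-hard parameterized by $q$~\cite{DF}, and an $f(q)\cdot n^{o(q)}$ algorithm for it,
with $f$ computable, contradicts ETH~\cite{CHKX}. We may assume that $2\le q\le n$ and that
$\Gamma$ has an edge. We first state what is needed from the gadget and carry out the
reduction. The gadget itself is built in Section~\ref{sec:gadget}.

\subsection{Existence of main gadgets}

A \emph{main gadget} is an acyclic directed graph with positive integer edge weights, drawn
without crossings in a disc. It has $4n$ \emph{ports}, which lie on the boundary of the disc
in the clockwise order
\[
\ell_1,\dots,\ell_n,\quad u_1,\dots,u_n,\quad r_n,\dots,r_1,\quad d_n,\dots,d_1.
\]
These four groups are the \emph{sides} $L$, $U$, $R$ and $D$ (left, up, right and down). No
edge enters the \emph{input sides} $L$ and $U$, and no edge leaves the \emph{output sides} $R$
and $D$. A \emph{traversal} is a path from $L\cup U$ to $R\cup D$.

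\begin{definition}
An edge set $F$ of a main gadget has the \textbf{connectedness property} if each of the four
sides contains an end of some traversal in $F$. It \textbf{represents} a pair $(x,y)$ if the
ports incident to $F$ are exactly $\ell_x,u_y,r_x,d_y$, and each of $\ell_x,u_y$ reaches each
of $r_x,d_y$ in $F$.
\end{definition}

\begin{lemma}\label{lem:gadget}
For every nonempty $S\subseteq[n]\times[n]$, one can construct in polynomial time a main
gadget $MG_S$ with weights $O(n^2)$ and an integer $\mu_S$ such that:
\begin{enumerate}
\item Every pair in $S$ is represented by an edge set of weight $\mu_S$.
\item Every edge set with the connectedness property and weight at most $\mu_S$ has weight
exactly $\mu_S$ and represents a pair in $S$.
\end{enumerate}
\end{lemma}

\subsection{Construction of the SCSS instance}

We apply Lemma~\ref{lem:gadget} to the adjacency relation $E=\{(x,y):xy\in E(\Gamma)\}$ and to
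the equality relation $I=\{(x,x):x\in[n]\}$.

A \emph{connector} is a copy of $MG_I$ in which all ports of $L\cup D$ are identified into one
vertex, its \emph{terminal} (Figure~\ref{fig:global}). These ports are consecutive on the
boundary, so the connector is still drawn in a disc. It has one input side $U$ and one output
side $R$. We continue to regard its edges as edges of $MG_I$.

Draw the unit circles $C_1,\dots,C_q$, where $C_i$ has center $(i/q,0)$, and orient them
clockwise. Any two cross exactly twice. No point is on three of them, because no point is
equidistant from three collinear points. So there are $q(q-1)$ crossings, which cut the circles
into $2q(q-1)$ arcs. The graph $G^*$ is built as follows.
\begin{itemize}
\item Put a copy of $MG_E$ on each crossing, rotated so that one circle enters at $L$ and leaves
at $R$, and the other enters at $U$ and leaves at $D$. We call it a \emph{crossing gadget}.
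\item Put a connector on each arc, so that the arc enters at $U$ and leaves at $R$.
\item Whenever a circle leads from an output side of one gadget to an input side of the next,
\emph{glue} these sides by identifying ports of equal index.
\end{itemize}
To someone traveling along a circle, every side is numbered from right to left. Hence the gluing
creates no crossings, and $G^*$ is planar. Let $T^*$ consist of the $k=2q(q-1)$ terminals of the
connectors, and define the budget
\[
W^*=q(q-1)\,\mu_E+2q(q-1)\,\mu_I .
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth]
\foreach \i in {0,1,2}{
  \draw (0.9*\i,0) circle (1.6);
  \draw[->] (0.9*\i-1.6,-0.01) -- (0.9*\i-1.6,0.05);
}
\foreach \x/\y in {0.45/1.535, 1.35/1.535, 0.9/1.323}{
  \node[fill,inner sep=2.2pt] at (\x,\y) {};
  \node[fill,inner sep=2.2pt] at (\x,-\y) {};
}
\begin{scope}[shift={(7.5,0.1)}]
\draw (-1,-1) rectangle (1,1);
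\node at (0,0) {$MG_I$};
\node at (-0.78,0) {\small $L$};  \node at (0.78,0) {\small $R$};
\node at (0,0.76) {\small $U$};   \node at (0,-0.76) {\small $D$};
\coordinate (p) at (-1.7,-1.7);
\foreach \t in {-0.4,0,0.4}{
  \draw[->] (\t,1.6) -- (\t,1);
  \draw[->] (1,\t) -- (1.6,\t);
  \draw[dashed] (p) .. controls (-1.7,\t) .. (-1,\t);
  \draw[dashed] (p) .. controls (\t,-1.7) .. (\t,-1);
}
\fill (p) circle (2.5pt) node[left=2pt] {terminal};
\end{scope}
\end{tikzpicture}
\caption{Left: the pattern of circles for $q=3$. Each square is a crossing gadget, and each arc
carries a connector. Right: a connector. Dashed lines indicate identification.}
\label{fig:global}
\end{figure}

\subsection{\texorpdfstring{$\Gamma$ has a $q$-clique $\Rightarrow$ SCSS has a solution of weight $\le W^*$}{From a clique to a solution}}

\begin{lemma}\label{lem:easy}
If $\Gamma$ has a $q$-clique, then $(G^*,T^*)$ has a solution of weight $W^*$.
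\end{lemma}
\begin{proof}
Let $v_1,\dots,v_q$ be a clique. We choose an edge set in each gadget by
Lemma~\ref{lem:gadget}(1). In a connector on $C_i$, we represent $(v_i,v_i)$. In a crossing
gadget that $C_i$ enters at $L$ and $C_j$ enters at $U$, we represent $(v_i,v_j)$. The total
weight is $W^*$.

In a connector on $C_i$, the chosen edges lead from $u_{v_i}$ to the terminal, and from there to
$r_{v_i}$. Following $C_i$, we thus get a closed walk through all its terminals and all its ports
of index $v_i$. The walks of $C_i$ and $C_j$ reach each other in any crossing gadget of these two
circles. So all terminals reach each other.
\end{proof}

\subsection{\texorpdfstring{SCSS has a solution of weight $\le W^*$ $\Rightarrow$ $\Gamma$ has a $q$-clique}{From a solution to a clique}}

\begin{lemma}\label{lem:hard}
If $(G^*,T^*)$ has a solution $F$ of weight at most $W^*$, then $\Gamma$ has a $q$-clique.
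\end{lemma}
\begin{proof}
Consider a connector with terminal $p$, and a path in $F$ from $p$ to another terminal. The path
does not return to $p$, so it begins with an $L\leadsto R$ traversal of the connector. Crossing
gadgets contain no terminals, so it continues with a traversal of the next crossing gadget,
starting on the side glued to $R$. Symmetrically, a path from another terminal to $p$ ends with a
traversal of the preceding crossing gadget, arriving on the side glued to $U$, and then a
$U\leadsto D$ traversal of the connector. Every side of a crossing gadget is glued to a connector.
Hence $F$ has the connectedness property in every gadget.

The gadgets are edge-disjoint, and by Lemma~\ref{lem:gadget}(2), $F$ has weight at least $\mu_S$
in each copy of $MG_S$. These bounds add up to $W^*$, so all of them are attained. Therefore $F$
represents a pair of $E$ in every crossing gadget and a pair of $I$ in every connector.

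In particular, each gadget uses just one port on each side. Two glued sides use the same port,
because one of the paths above passes from one gadget to the other there. Also, a circle enters
and leaves each gadget at the same index: in a crossing gadget by the meaning of ``represents'',
and in a connector because the pair lies in $I$. So a single index $v_i$ is used all along $C_i$.
For $i\ne j$, a crossing gadget of $C_i$ and $C_j$ shows that $v_iv_j$ is an edge of $\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

Replace each edge of $G^*$ of weight $c$ by a path of $c$ edges. This preserves planarity and the
optimum. The weights are positive integers of size $O(n^2)$, so the whole construction takes
polynomial time. By Lemmas~\ref{lem:easy} and~\ref{lem:hard}, it is a reduction from
$q$-\textsc{Clique} with $k=2q(q-1)$. The remaining assertions follow because the instance has
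$n^{O(1)}$ vertices and $\sqrt k=\Theta(q)$. \qed

\medskip
Appendix~\ref{app:vertex} transfers the result to the vertex-unweighted version.

\section{Proof of Lemma~\ref{lem:gadget}: constructing the main gadget}\label{sec:gadget}

\subsection{Edges of the main gadget}

List the pairs of $S$ as $(x_1,y_1),\dots,(x_m,y_m)$ with $x_1\ge\dots\ge x_m$. Apart from the
ports, the vertices are the points $(z,j)\in[m]\times[2n]$, where $z$ grows downwards and $j$ grows
to the right (Figure~\ref{fig:gadget}).
\begin{itemize}
\item The \emph{horizontal} edges form, for each $z\in[m]$, a path called \emph{row $z$}:
\[
\ell_{x_z}\to(z,1)\to(z,2)\to\dots\to(z,2n)\to r_{x_z}.
\]
Its middle edge $(z,n)\to(z,n+1)$ is a \emph{bridge}.
\item The \emph{vertical} edges form, for each $y\in[n]$, the two paths
\[
u_y\to(1,y)\to\dots\to(m,y)\qquad\text{and}\qquad(1,n+y)\to\dots\to(m,n+y)\to d_y .
\]
\end{itemize}
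This graph is acyclic. As the $x_z$ are sorted, it is drawn without crossings and with the ports in
the required order (some ports may be isolated). The bridges are the only edges between its left and
right halves, so every traversal contains exactly one bridge.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,x=1.25cm,y=0.9cm,
  dot/.style={circle,fill,inner sep=1.3pt},
  pot/.style={circle,draw,fill=white,inner sep=0.3pt,font=\scriptsize},
  ar/.style={->,shorten >=3pt}]
\draw[line width=7pt,gray!35,line cap=round,line join=round]
  (0,-2.5) -- (1,-2) -- (6,-2) -- (7,-2.5)  (3,0) -- (3,-2)  (6,-2) -- (6,-5);
\foreach \z in {1,...,4}{\foreach \j in {1,...,6}{\node[dot] (v\z\j) at (\j,-\z) {};}}
\foreach \x/\h in {3/1,2/2.5,1/4}{
  \node[dot,label=left:{$\ell_{\x}$}] (l\x) at (0,-\h) {};
  \node[dot,label=right:{$r_{\x}$}] (r\x) at (7,-\h) {};
}
\foreach \y/\j in {1/4,2/5,3/6}{
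  \node[dot,label=above:{$u_{\y}$}] (u\y) at (\y,0) {};
  \node[dot,label=below:{$d_{\y}$}] (d\y) at (\j,-5) {};
  \draw[ar] (u\y) -- (v1\y);
  \draw[ar] (v4\j) -- (d\y);
}
\foreach \z/\x in {1/3,2/2,3/2,4/1}{
  \draw[ar] (l\x) -- (v\z1);
  \draw[ar] (v\z6) -- (r\x);
  \draw[ar,very thick] (v\z3) -- (v\z4);
  \foreach \i/\j in {1/2,2/3,4/5,5/6}{\draw[ar] (v\z\i) -- (v\z\j);}
}
\foreach \z/\zz in {1/2,2/3,3/4}{\foreach \j in {1,...,6}{\draw[ar] (v\z\j) -- (v\zz\j);}}
\foreach \z/\y/\j in {1/2/5,2/3/6,3/1/4,4/2/5}{
  \node[pot] at (\y,-\z) {$+$};
  \node[pot] at (\j,-\z) {$-$};
}
\end{tikzpicture}
\caption{The gadget for $n=3$ and $S=\{(3,2),(2,3),(2,1),(1,2)\}$. Bridges are bold, and the signs mark
the vertices of potential $+1$ and $-1$. The shaded set $F_2$ represents $(2,3)$.}
\label{fig:gadget}
\end{figure}

\subsection{Assigning weights in the main gadget}

Let $B=4n+3m+2$ and $\mu_S=2B$. In row $z$, the first edge has \emph{surcharge} $m-z$, the bridge has
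surcharge $B$, and the last edge has surcharge $z$. All other edges have surcharge $0$. Define a
potential by
\[
\pi(z,y_z)=1\quad\text{and}\quad\pi(z,n+y_z)=-1\qquad\text{for each }z\in[m],
\]
and $\pi=0$ on all other vertices. An edge $(v,v')$ with surcharge $\sigma$ gets the weight
\[
w(v,v')=2+\sigma+\pi(v)-\pi(v').
\]
No edge leads from the right half to the left half, so $\pi(v)-\pi(v')\ge-1$. Thus all weights are
positive, and every bridge weighs more than $B$. They are $O(n^2)$ because $m\le n^2$.

Both parts of Lemma~\ref{lem:gadget} follow from the next computation.

\begin{claim}\label{clm:identity}
Let $P$ be an $L\leadsto R$ path whose first edge is in row $a$ and whose last edge is in row $c$. Let
$Q$ be a $U\leadsto D$ path such that $P\cap Q$ is a $g\leadsto h$ path containing a bridge. Let $e$ be
the number of vertical edges of $P$ outside $Q$ plus the number of horizontal edges of $Q$ outside $P$.
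Then
\begin{equation}\label{eq:main}
w(P\cup Q)-\mu_S\;=\;2e+(c-a)+\bigl(1-\pi(g)\bigr)+\bigl(1+\pi(h)\bigr).
\end{equation}
\end{claim}
\begin{proof}
The union consists of the $2n+1$ horizontal edges of $P$, the $m+1$ vertical edges of $Q$, and $e$
further edges. Its surcharges add up to $(m-a)+B+c$. The potential of a vertex is counted with
coefficient equal to its out-degree minus its in-degree in $P\cup Q$. This coefficient is $-1$ at $g$,
is $+1$ at $h$, and is $0$ elsewhere, except at ports, where $\pi=0$. Hence
\[
w(P\cup Q)=2(2n+m+2+e)+(m-a+B+c)-\pi(g)+\pi(h).
\]
Subtracting $\mu_S=B+4n+3m+2$ gives~\eqref{eq:main}.
\end{proof}

\subsection{\texorpdfstring{Every pair in $S$ is represented by a set of weight $\mu_S$}{Every pair is represented}}

Let $F_z$ consist of row $z$, the vertical path from $u_{y_z}$ to $(z,y_z)$, and the vertical path from
$(z,n+y_z)$ to $d_{y_z}$. This set represents $(x_z,y_z)$. It has the form $P\cup Q$ of
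Claim~\ref{clm:identity}, with $e=0$, $a=c=z$, $\pi(g)=1$ and $\pi(h)=-1$. So its weight is $\mu_S$.

\subsection{\texorpdfstring{Connectedness and weight at most $\mu_S$ $\Rightarrow$ a pair in $S$ is represented}{Every light connected set represents a pair}}

Let $F$ have the connectedness property and weight at most $\mu_S=2B$. Two bridges would weigh too much,
so all traversals in $F$ use the same bridge. Within $F$, this bridge is therefore reached from both $L$
and $U$, and reaches both $R$ and $D$. So $F$ contains an $L\leadsto R$ path $P$ and a $U\leadsto D$ path
$Q$ through it. Let $g$ and $h$ be the first and the last vertex of $Q$ on $P$. They lie in the left and
the right half, respectively. After rerouting $Q$ along $P$ from $g$ to $h$, Claim~\ref{clm:identity}
applies.

The left side of~\eqref{eq:main} is at most $0$. All four terms on the right are nonnegative, since no
edge goes up and $|\pi|\le1$. So all four vanish.
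\begin{itemize}
\item As $a=c$, the path $P$ is row $a$.
\item As $\pi(g)=1$ and $\pi(h)=-1$, we have $g=(a,y_a)$ and $h=(a,n+y_a)$.
\item As $e=0$, the path $Q$ is vertical before $g$ and after $h$.
\end{itemize}
Thus $P\cup Q=F_a$. This set already has weight $\mu_S$ and all weights are positive, so $F=F_a$. Hence $F$
has weight $\mu_S$ and represents $(x_a,y_a)\in S$, and Lemma~\ref{lem:gadget} is proved. \qed

\appendix

\section{Hardness of the vertex-unweighted version}\label{app:vertex}

We argue as in~\cite[Appendix~A]{CFHM}. Let $N=|V(G^*)|+1$, and replace each edge of $G^*$ of weight $c$
by a path with $Nc$ inner vertices. A solution of weight at most $W^*$ becomes a solution with fewer than
$N(W^*+1)$ vertices. Conversely, given a solution with fewer than $N(W^*+1)$ vertices, the edges whose
paths it contains entirely form a solution of weight at most $W^*$.

\section{Treewidth and minors}\label{app:tw}

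A \emph{tree decomposition} of a graph assigns a \emph{bag} of vertices to each node of a tree, so that the
ends of every edge share a bag, and the nodes whose bags contain a given vertex form a nonempty subtree. Its
width is the largest bag size minus one, and the \emph{treewidth} is the least possible width. A \emph{minor}
is obtained from a subgraph by contracting edges. We use the following standard facts;
see~\cite[Chapter~7]{book} for background.
\begin{itemize}
\item Taking minors does not increase treewidth, and the $4\times4$ grid has treewidth $4$.
\item Subdividing an edge preserves treewidth at most $3$: attach a bag holding the new vertex and its two
neighbors.
\item In the notation of Section~\ref{sec:dp}, all neighbors of a vertex of $V_s\setminus X_s$ lie in $V_s$.
If $i$ is a child of $s$, then $V_i\cap X_s\subseteq X_i$. If $j$ is another child, then
$V_i\cap V_j\subseteq X_s$.
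\item A decomposition of the form used in Section~\ref{sec:dp} exists. Contracting tree edges between nested
bags leaves at most $n$ nodes, all with nonempty bags. Duplicating bags makes the tree binary with fewer than
$n$ extra nodes. Finally, add a new root whose bag is one vertex of the old root bag.
\end{itemize}

\end{document}
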